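\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OUT}{\mathsf{OUT}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Massively-Parallel Similarity Join with\\ Optimal, Dimension-Free Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much communication $p=n^\gamma$ processors need to find the pairs within Hamming distance $r$ among $n$ vectors in $\{0,1\}^d$. Previous protocols exceed the ideal load $n/p$ by a factor $d^{\Theta(r)}$ or $p^{\Omega(1)}$, and Beame and Rashtchian proved that $d^{\Omega(r)}$ is necessary for a natural class of one-round protocols. We show that the dependence on the dimension can be removed. For $r=o(\log n)$ and output size $n^{1+\beta}$, where $\beta+\gamma<1$, the optimal overhead is exponential in $r$ with base exactly $(1-\beta)/(1-\beta-\gamma)$. A constant number of rounds approaches this base in every dimension, and no number of rounds or encoding of messages improves it. For a single round and $d^r=n^{o(1)}$, we find a threshold at $p=\sqrt n$. Below it the optimal base is $(1-\gamma)/(1-2\gamma)$, and above it the overhead is $d^{\Theta(r)}$. We also obtain constant-round protocols with overhead $2^{O(r)}$ for $\ell_1$ distance and edit distance over constant alphabets.
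\end{abstract}

\section{Introduction}

A similarity join takes a collection of $n$ items and reports the pairs at distance at most $r$. It is a basic step in deduplication, record linkage and sequence analysis, and large instances are solved on clusters, where communication is the main cost. With $p$ processors, each would ideally handle $n/p$ items. The factor by which the busiest processor exceeds this amount is the \emph{overhead}.

Beame and Rashtchian~\cite{BR} studied the overhead for Hamming distance on $\{0,1\}^d$. They considered \emph{local} protocols, which use one round and choose the destinations of a vector from that vector and shared randomness alone. They gave a local protocol with overhead roughly $d^{\lceil r/2\rceil}$ and proved a lower bound of the form $d^{\Omega(r)}$. They asked whether the lower bound survives when messages are arbitrary bit strings, and what can be done for $\ell_1$ distance and edit distance. Behind these questions lies a more basic one: what does a similarity join cost when the protocol is unrestricted?

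We answer this question for all $r=o(\log n)$. When the output has size $n^{1+o(1)}$, the optimal overhead is
\[
\left(\frac{\log n}{\log (n/p)}\right)^{r},
\]
up to an arbitrarily small change in the base and a constant factor. The dimension does not appear. With $p=n^{1/3}$, for example, the overhead falls from $d^{\Theta(r)}$ to about $(3/2)^r$. For constant $r$ the load is $O(n/p)$, as it is for sorting.

Much of this gain is available in one round. A processor starts with $n/p$ vectors, and it can learn enough from them to decide which copies need not be sent. This defeats the $d^{\Omega(r)}$ bound when $p\le n^{1/2-\Omega(1)}$. When $p\ge n^{1/2+\Omega(1)}$, we prove that such a bound holds for every one-round protocol.

Our protocols start from bit sampling. Hide each coordinate with probability $\eps$, and group the vectors into buckets by the remaining coordinates. A close pair shares a bucket with probability at least $\eps^r$, but a bucket can be huge. Now observe that $\log n$ bits identify a vector within the input, and the chain rule divides these bits among the coordinates. Typically about $\eps\log n$ of them are hidden. By Kraft's inequality, only about $n^\eps$ members of any bucket have so few hidden bits. The other members are there by bad luck, and they will meet their neighbors in a different repetition. Taking $n^\eps\approx n/p$ gives the formula above.

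The same inequality proves optimality. We use it to find a subgraph of the Hamming similarity graph in which sets of size $n^\eps$ keep at most about an $\eps^r$ fraction of the average degree.

\subsection*{Related Work}

Afrati et al.~\cite{fuzzy} gave one-round protocols based on subcubes and balls. For $r=1$ and the full cube, Afrati, Das Sarma, Salihoglu and Ullman~\cite{ASSU} showed that the optimal replication with buckets of size $L$ is $\log n/\log L$, and they left larger distances open. Our formula extends theirs to larger $r$ and worst-case inputs. The lower bound of~\cite{BR} for local protocols is $(c/r)^r(d/\log_d^2n)^{\gamma r/2}$, for $p=n^\gamma$, $r\le\sqrt{d/2}$ and $n\ge d^{r\log d}$. It is $d^{\Omega(r)}$ once $d$ is a large enough power of $\log n$. Edge-isoperimetry for the whole similarity graph is studied in~\cite{RR}.

The best previous multi-round bounds that we know use locality sensitive hashing~\cite{IM}. Hu, Tao and Yi~\cite{HTY} obtain overhead $p^{\rho/(1+\rho)}$, where $\rho\approx1/c$, together with terms that depend on the number of pairs within the larger distance $cr$. McCauley and Silvestri~\cite{MS} improve one of the output terms but keep this overhead. For fixed $c$ it is polynomial in $p$, even when $r=1$. Our bounds involve no approximation factor. LSF-Join~\cite{RSW} addresses the different regime of low similarity.

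Among sequential data structures, the errata trees of Cole, Gottlieb and Lewenstein~\cite{CGL} avoid the dimension at the price of a factor about $\log^r n$; see~\cite{KR,BBM} for recent improvements and~\cite{CFS} for lower bounds. We borrow their idea of resolving a mismatch in favor of the majority. Hiding coordinates is standard~\cite{IM,AGK}, and adapting a hash family to the data appears in~\cite{AR,MMP}. Our use of Kraft's inequality is a pointwise relative of Shearer's lemma~\cite{CGFS}. The reduction from edit distance is a variant of the random walks in~\cite{CGK,McC}.

Our lower bounds measure how many records a processor can know, as in~\cite{BKS,PRS}. The one-round bound also uses the hidden random center of~\cite{BR}, and a convexity argument for walks of the kind found in~\cite{BlR,OWZ}.

\section{Similarity Joins, Protocols, and Overhead}

\paragraph{Inputs.} An input consists of $n$ \emph{records}. A record is a vector in $\{0,1\}^d$ together with a \emph{label} in $\{0,1\}^w$, which represents its key and payload. Labels are distinct, while vectors may repeat. We set $w=\max\{d,\lceil8\log n\rceil\}$ and call $w$ bits a \emph{word}. Logarithms are in base two. Two records are \emph{close} if their vectors have Hamming distance at most $r$, where $1\le r\le d$. We write $\OUT$ for the number of ordered close pairs, including the pairs $(x,x)$, and $B(d,r)$ for the size of a Hamming ball of radius $r$.

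\paragraph{Protocols.} We use the massively parallel communication model~\cite{BKS}. There are $p=n^{\gamma+o(1)}$ processors, where $\gamma\in(0,1)$ is constant, and for convenience $p$ divides $n$. Each processor starts with $n/p$ records chosen by an adversary. In each round it sends arbitrary bit strings to the others, using shared randomness and everything it has seen. At the end it reports pairs of labels.

\begin{definition}
A protocol is \emph{$\delta$-correct} if each close pair of distinct records is reported with probability at least $\delta$, and with probability $1-o(1)$ only close pairs are reported.
\end{definition}

\begin{definition}
The \emph{load} of an execution is $n/p$ plus the largest number of words that any processor receives over all rounds, including message headers. The \emph{overhead} on a class of inputs is the maximum over the class of $\E[\mathrm{load}]\cdot p/n$.
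\end{definition}

Throughout, $\delta\in(0,1)$ is constant and $n$ is large. Our protocols never report a false pair, so $O(\log n)$ parallel repetitions produce the exact join with probability $1-1/n$. Our lower bounds use only $w\ge8\log n$. They therefore also hold for shorter labels, with load measured in units of the label length.

We use two known primitives.

\begin{proposition}[\cite{Goodrich,HTY}]\label{prop:prim}
Suppose that each processor holds $O(N/p)$ items of $O(1)$ words, where $N\ge p^{1+\Omega(1)}$. In $O(1)$ rounds, the items can be sorted with load $O(N/p)$. If they form two relations with $J$ pairs of equal keys, then in $O(1)$ rounds and with load $O(N/p+\sqrt{J/p})$ every such pair can be brought to a common processor.
\end{proposition}

\section{Our Results}

Below, $\eta>0$ is an arbitrarily small constant. Hidden constants, including numbers of rounds, may depend on $\beta,\gamma,\delta,\eta$, but not on $n$, $d$ or $r$. All protocols are $\delta$-correct.

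\begin{theorem}\label{thm:main}
Let $\beta\ge0$ be a constant with $\beta+\gamma<1$, and let $\lambda=\frac{1-\beta}{1-\beta-\gamma}$.
\begin{enumerate}[(a)]
\item For $r=o(\log n)$ and every $d$, there is an $O(1)$-round protocol with overhead $O((\lambda+\eta)^r)$ on inputs with $\OUT\le n^{1+\beta+o(1)}$.
\item For $r=o(\log n)$ and $d\ge\log^2n$, every protocol, with any number of rounds, has overhead $\Omega((\lambda-\eta)^r)$ on such inputs. For $\beta=0$ this holds even when the vectors are distinct.
\item For all $r$ and $d$, there is an $O(1)$-round protocol whose load on every input is at most
\[
2^{O(r)}\left(\frac np+n^\eta\sqrt{\frac{\OUT}{p}}\right).
\]
For every choice of vectors, every protocol has expected load $\Omega(n/p+\sqrt{\OUT/p})$ under some labeling.
\end{enumerate}
\end{theorem}

The condition $\beta+\gamma<1$ says that $n/p$ dominates $\sqrt{\OUT/p}$. For larger outputs and $r=o(\log n)$, part (c) determines the load up to a factor $n^{\eta+o(1)}$.

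\begin{theorem}\label{thm:one}
Let $d\ge\log^2n$ and $r\log d=o(\log n)$. Let $F$ be the least overhead of a one-round protocol on inputs with distinct vectors.
\begin{enumerate}[(a)]
\item If $\gamma<1/2$ and $\lambda_1=\frac{1-\gamma}{1-2\gamma}$, then $\Omega((\lambda_1-\eta)^r)\le F\le O((\lambda_1+\eta)^r)$.
\item If $\gamma>1/2$, then $d^{(2\gamma-1)r/7}\le F\le O(B(d,\lceil r/2\rceil))$.
\end{enumerate}
\end{theorem}

The upper bound in (b) is the known ball-hashing protocol~\cite{fuzzy,BR}. The hypotheses of Theorem~\ref{thm:one} force $\OUT=n^{1+o(1)}$, so the two theorems can be compared directly. Omitting $\eta$, the optimal overheads in this setting are as follows.
\[
\begin{array}{l|cc}
 & \gamma<1/2 & \gamma>1/2\\ \hline
\text{one round} & \left(\frac{1-\gamma}{1-2\gamma}\right)^r & d^{\Theta(r)}\\[4pt]
\text{$O(1)$ rounds, or any number} & \left(\frac1{1-\gamma}\right)^r & \left(\frac1{1-\gamma}\right)^r
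\end{array}
\]
Thus the question in~\cite{BR} about general one-round protocols has a negative answer below $p=\sqrt n$ and a positive answer above it. Appendix~\ref{app} treats the other two metrics.

\begin{corollary}\label{cor:metrics}
Fix an alphabet size $\sigma\ge2$. Theorem~\ref{thm:main} holds for $\ell_1$ distance on $\{0,\ldots,\sigma-1\}^d$. For edit distance on strings of length at most $d$, part (a) holds with overhead $O((3\lambda^2+\eta)^r)$, part (b) holds if $\sigma\ge3$, and part (c) holds as stated.
\end{corollary}

\section{Load Balancing using Kraft's Inequality}

We first give the one-round protocol, which shows the main idea in its simplest form. We then remove the restriction on the dimension and allow large outputs.

Both protocols use random \emph{hidden sets} $U\subseteq[d]$, which contain each coordinate independently with probability $\eps$. The coordinates in $T=[d]\setminus U$ are \emph{revealed}. A \emph{bucket} consists of the records with a given restriction $x_T$.

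\subsection*{The Cost of a Coordinate}

Let $A\subseteq\Sigma^m$ be nonempty, with $|\Sigma|=q$. Among the strings of $A$ with prefix $u$, let $P(a\mid u)$ be the fraction whose next symbol is $a$. If there are none, let $P(\cdot\mid u)$ be uniform. Given a \emph{cap} $h\ge0$, define the \emph{cost}
\[
c_i(x)=\min\{h,\ -\log P(x_i\mid x_1\cdots x_{i-1})\}.
\]

\begin{lemma}\label{lem:kraft}
Every $x\in A$ has $\sum_ic_i(x)\le\log|A|$. Moreover, fix $U\subseteq[m]$ and the symbols outside $U$. Among the strings with these symbols, at most $2^b(1+q2^{-h})^{|U|}$ satisfy $\sum_{i\in U}c_i(x)\le b$.
\end{lemma}

\begin{proof}
For $x\in A$, the product of the conditional probabilities telescopes to $1/|A|$, which gives the first claim. For any fixed prefix of length $i-1$, the sum of $2^{-c_i(x)}$ over $x_i$ is at most $1+q2^{-h}$. Sum $\prod_{i\in U}2^{-c_i(x)}$ over the symbols in $U$, starting with the last coordinate. The total is at most $(1+q2^{-h})^{|U|}$, and each string being counted contributes at least $2^{-b}$.
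\end{proof}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:one}(a)}

Let $N=n/p$ and $\eps=1/(\lambda_1+\eta)$, and set
\[
b=\eps\log N+r\log d+\sqrt{\log N\log d}=(\eps+o(1))\log N.
\]
Shared randomness supplies $t=\lceil2\eps^{-r}\ln\frac1{1-\delta}\rceil$ independent hidden sets. For each of them, it assigns every possible bucket to an independent random processor.

Each processor computes costs with cap $\log d$, taking $A$ to be \emph{its own} $N$ vectors. For each hidden set $U$, it sends a record $x$ to the processor of its bucket if $\sum_{i\in U}c_i(x)\le b$. Every processor then reports the close pairs that it has received.

\paragraph{Correctness.} Let $x,y$ be close, and let $D$ be the set of coordinates where they differ. With probability at least $\eps^r$ we have $D\subseteq U$, and then $x$ and $y$ share a bucket. Condition on this event. The coordinates of $D$ cost $x$ at most $r\log d$. By Lemma~\ref{lem:kraft}, the cost of $U\setminus D$ has mean at most $\eps\log N$ and variance at most $\frac14\sum_ic_i(x)^2\le\frac14\log d\log N$. Chebyshev's inequality shows that $x$ is withheld with probability at most $1/4$. The same holds for $y$, with the costs of its own processor. Each repetition therefore finds the pair with probability at least $\eps^r/2$, and $t$ repetitions suffice.

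\paragraph{Load.} By Lemma~\ref{lem:kraft}, one processor sends at most $2^b(1+2/d)^d\le e^22^b$ records of any one bucket. So at most $e^2p2^b=n^{\gamma+\eps(1-\gamma)+o(1)}$ records of that bucket are sent in all. Since $\eps(1-\gamma)<1-2\gamma$, this is at most $N/n^{\Omega(1)}$. At most $tn$ records are sent overall, and buckets are assigned independently. By a Chernoff bound, the probability that some processor receives more than $2tN$ records is $\exp(-n^{\Omega(1)})$. The overhead is $O(t)$. \qed

\subsection{Proof of the Upper Bounds in Theorem~\ref{thm:main}}

When $d$ is large, a single mismatch can carry most of the cost of a vector. It can also change the costs of all later coordinates. We avoid both problems by conditioning only on revealed coordinates, and by describing a point between $x$ and $y$ in place of $x$ and $y$ themselves. This leads to the following bound.

\begin{proposition}\label{prop:ub}
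Fix constants $\eps,\zeta\in(0,1)$, and let
\[
t=\left\lceil\frac{2\ln(1/(1-\delta))}{\zeta(1-\eps)\eps^r}\right\rceil,\qquad
M=2^rp^{(1+\zeta)\eps/(1-\eps)},\qquad R=(r+1)Mn^\zeta.
\]
For all $r$ and $d$, there is an $O(1)$-round $\delta$-correct protocol whose load is always
\[
O\left(\frac{tn}p+R+\sqrt{\frac{tR\cdot\OUT}p}\right).
\]
\end{proposition}

For Theorem~\ref{thm:main}(a), take $\eps=1/(\lambda+\eta)$. Then $\frac\eps{1-\eps}<\frac1{\lambda-1}=\frac{1-\beta-\gamma}\gamma$. So for small enough $\zeta$ we have $R\cdot\OUT/n\le n/p$, using $r=o(\log n)$. The load is then $O(tn/p)$. For part (c), take $\eps$ and $\zeta$ so small that $R\le(r+1)2^r\min\{n^\eta,n/p\}$. It remains to prove the proposition.

\subsection*{Buckets and Their Centers}

Fix a hidden set $U$ and a bucket $Q$. Call $Q$ \emph{small} if $|Q|\le n/p$, and \emph{large} otherwise. Consider all input records that agree with $Q$ on the revealed coordinates before $i$. Let $P_i(a)$ be the fraction of them whose $i$th bit is $a$. A \emph{center} of $Q$ is a vector $z$ that agrees with $Q$ on $T$ and satisfies
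\[
\prod_{i\in U}P_i(z_i)\ge1/M.
\]
The product defines a probability distribution on $\{0,1\}^U$ that depends only on the bucket. Hence $Q$ has at most $M$ centers.

\begin{lemma}\label{lem:center}
Let $x,y$ be close. With probability at least $\eps^r(1-\eps)\zeta/2$ over $U$, they share a bucket that either is small or has a center $z$ with $\dist(x,z)+\dist(z,y)\le r$.
\end{lemma}

\begin{proof}
Let $D$ be the set of coordinates where $x$ and $y$ differ. Condition on $D\subseteq U$, which has probability at least $\eps^r$, and let $Q$ be the common bucket. Decide the status of the other coordinates in increasing order. The quantity $c_i=-\log P_i(x_i)$ is finite, and it is determined before coordinate $i$ is decided. Put
\[
a_i=\sum_{j\le i,\ j\in T}c_j,\qquad u_i=\sum_{j\le i,\ j\in U\setminus D}c_j,\qquad \kappa=\frac\eps{1-\eps},\qquad b=(1+\zeta)\kappa\log p.
\]
Then $\kappa a_i-u_i$ is a martingale that starts at zero. The sum $a_d$ telescopes to $\log(n/|Q|)$, so $Q$ is small if some $a_i$ reaches $\log p$.

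Let $\tau\ge0$ be the first $i$ at which one of the following holds:
\begin{enumerate}[(i)]
\item $u_i>b$;
\item $i=d$;
\item $i+1\in[d]\setminus D$ and $a_i+c_{i+1}\ge\log p$.
\end{enumerate}
This is a bounded stopping time, and (iii) ensures that $a_\tau<\log p$. Thus $\E u_\tau=\kappa\,\E a_\tau\le\kappa\log p$. By Markov's inequality, $u_\tau\le b$ with probability at least $\zeta/(1+\zeta)\ge\zeta/2$. In that event (ii) or (iii) holds.

In case (iii), the next coordinate is revealed with probability $1-\eps$, and then $Q$ is small. In case (ii), let $z$ agree with $x$ outside $D$, and for $i\in D$ choose $z_i$ with $P_i(z_i)\ge1/2$. Then $\prod_{i\in U}P_i(z_i)\ge2^{-b-r}=1/M$, so $z$ is a center. At each coordinate of $D$ it agrees with exactly one of $x$ and $y$. Therefore $\dist(x,z)+\dist(z,y)=|D|\le r$.
\end{proof}

For a center $z$ and $0\le j\le r$, define the \emph{star} $Q_j(z)=\{x\in Q:\dist(x,z)\le j\}$. Every pair in $Q_j(z)\times Q_{r-j}(z)$ is close. Handling each such product separately would replicate records too often, so we merge stars of similar size. A star has \emph{level} $k$ if its size lies in $[n^{k\zeta},n^{(k+1)\zeta})$. There are $O(1)$ levels. Define
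\[
X_k=\bigcup Q_j(z),\qquad Y_k=\bigcup Q_{r-j}(z),
\]
where both unions range over the pairs $(z,j)$ such that $Q_j(z)$ has level $k$.

\begin{lemma}\label{lem:charge}
If $\OUT(Q)$ is the number of ordered close pairs in $Q$, then $|X_k||Y_k|\le R\cdot\OUT(Q)$.
\end{lemma}

\begin{proof}
There are at most $(r+1)M$ pairs $(z,j)$, so $|X_k|\le Rn^{k\zeta}$. Each record of $Y_k$ is close to every member of some star of level $k$, so $|Y_k|n^{k\zeta}\le\OUT(Q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
Choose $t$ independent hidden sets, and make one copy of each record for each of them. The protocol has four steps.
\begin{enumerate}
\item Sort the copies by repetition and then lexicographically by $x_T$. Compute the bucket sizes. Send each small bucket to the processor that holds its first copy, which reports its close pairs.
\item Each processor learns $P_1,\ldots,P_d$ for the large buckets it meets, and lists their centers in lexicographic order.
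\item Each processor learns the sizes of all stars of these buckets. It can now tell which sets $X_k$ and $Y_k$ contain each of its copies.
\item Join the sets $X_k$ with the sets $Y_k$ on the key (repetition, bucket, $k$), using Proposition~\ref{prop:prim}. Report the close pairs among the results.
\end{enumerate}
If the event of Lemma~\ref{lem:center} occurs in some repetition, then the pair $x,y$ lies in a small bucket or in some $X_k\times Y_k$. By the choice of $t$, the protocol is $\delta$-correct.

Sorting has load $O(tn/p)$. Moving small buckets adds $O(n/p)$, because a processor needs to complete only its last bucket.

After sorting, the copies of one repetition that agree on $T\cap[i-1]$ form an interval, for each $i$. So Step 2 consists of $O(d)$ segmented sums. Step 3 consists of at most $(r+1)M$ segmented sums over buckets, and bucket sizes need one more. In a segmented sum, a processor must communicate only about its first and last segments, and it finds the boundaries by exchanging end items with its neighbors. The partial sums have $O(\log n)$ bits. They are combined up and down a tree of fan-in $n^{\zeta/2}$ on the processors, which has constant depth. Since $w\ge\max\{d,\log n\}$, all these sums together have load $O(n^{\zeta/2}(\log n+(r+1)M))=O(R)$.

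The join in Step 4 has $O(tn/p)$ input items per processor. By Lemma~\ref{lem:charge}, it has $O(tR\cdot\OUT)$ results. Its load is $O(tn/p+\sqrt{tR\cdot\OUT/p})$.
\end{proof}

\section{The Lower Bounds}

We first show that arbitrary messages are no more useful than sending records. Fix the vectors, their placement, and the shared randomness. Choose the labels independently and uniformly. They are distinct except with probability $n^{-6}$, and we extend the protocol arbitrarily to the remaining case. The \emph{view} of a processor consists of its own labels and the string it receives.

\begin{definition}
Processor $j$ \emph{knows} a record if the actual label of that record has conditional probability at least $2^{-w/2}$ given the view of $j$. Let $\K_j$ be the set of records that $j$ knows.
\end{definition}

\begin{lemma}\label{lem:know}
Except with probability $O(1/n)$, every $\K_j$ has size at most $7$ times the load, and every processor that reports only close pairs knows all the records it reports. In a one-round protocol, the set of records of processor $i$ that $j$ knows depends only on $i$, $j$, the records of $i$, and the shared randomness.
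\end{lemma}

\begin{proof}
Fix the labels of $j$ and a possible received string of $b$ bits. For each record held elsewhere, at most $2^{w/2}$ label values would make it known. The probability that some $k$ such records all take these values is at most $(n2^{-w/2})^k\le2^{-3wk/8}$. Take $k=\lceil6b/w\rceil+1$ and sum over all strings of all lengths. The total is at most $2\cdot2^{-3w/8}\le2n^{-3}$. Outside this event $|\K_j|\le n/p+6b/w+1$, and a union bound over $j$ gives the first claim.

The view determines the report. A report with only close pairs contains at most $n$ labels, which gives at most $n^2$ combinations of a reported label and a record. A combination with conditional probability below $2^{-w/2}\le n^{-4}$ is the true one with probability below $n^{-4}$. A union bound over combinations and processors gives the second claim.

In one round, each message is a function of its sender's records. The labels of different senders therefore remain independent given the view, and the conditional law of the labels of $i\ne j$ is determined by its records' vectors and its message to $j$. For $i=j$, all the records are known.
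\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that a $\delta$-correct protocol has overhead at most $t$ on all labelings of some fixed vectors. For every family $\mathcal F$ of close pairs of distinct records, there are $p$ sets of at most $\ell=28tn/(\delta p)$ records that together span a $\delta/2$ fraction of $\mathcal F$.
\end{lemma}

\begin{proof}
By Markov's inequality and Lemma~\ref{lem:know}, with probability at least $1-\delta/2$ every $|\K_j|\le\ell$ and every reported pair lies in some $\K_j$. The expected fraction of $\mathcal F$ that is reported is at least $\delta$. So it is at least $\delta/2$ in some such outcome.
\end{proof}

Taking $\mathcal F$ to be all close pairs gives $p\ell^2\ge\delta(\OUT-n)/4$. Since the load is at least $n/p$, this proves the lower bound in Theorem~\ref{thm:main}(c).

\subsubsection*{Proof Strategy}

We construct a graph of close pairs in which small sets span few edges. Lemma~\ref{lem:cover} then gives the bound for any number of rounds. For one round, we give every processor a copy of the same vectors, extended by a tag of its own. If the protocol sends these records in small groups, it covers few edges. If it sends them in large groups, then senders with nearby tags must favor the same receivers. Clustering the tags around a hidden center then overloads one receiver.

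\subsection{A similarity graph whose small sets are sparse}

\begin{lemma}\label{lem:graph}
Fix $0<\alpha<\alpha'<1$. Let $1\le r=o(\log n)$, $n^{\Omega(1)}\le N\le n$ and $d_0=\lfloor(\log^2n)/(2r)\rfloor$. There are a set $V\subseteq\{0,1\}^{d_0}$ of size $N$, an integer $\Delta\ge1$, and a bipartite graph $H$ on $V$ whose edges join vectors at distance $r$, such that
\begin{enumerate}[(i)]
\item $H$ has at least $N\Delta/4$ edges and maximum degree at most $4^r\Delta$;
\item every set of $s\le N^\alpha$ vertices spans at most $(\alpha')^r\Delta s$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=\lceil3m/r\rceil$, and choose $m$ as large as possible subject to $2q^m\le N$. Since $r=o(\log n)$, we have $m/r\to\infty$. Hence $q\to\infty$, $q\le4m/r$ and $m=o(\log n)$. Increasing $m$ by one multiplies $q^m$ by at most $(q+3)(1+3/q)^m\le(q+3)e^r=n^{o(1)}$. Therefore $q^m=N^{1-o(1)}$.

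Let $X=[q]^m$, and let $Y$ consist of the strings in $([q]\cup\{*\})^m$ with exactly $r$ wildcards $*$. Join $x\in X$ to each string obtained from it by replacing $r$ symbols with wildcards. Encode each $a\in[q]$ by the $a$th unit vector of $\{0,1\}^q$, and encode $*$ by the zero vector. Adjacent strings are then at distance $r$. The degrees are $\Delta=\binom mr$ in $X$ and $q^r$ in $Y$, and
\[
\Delta\le(em/r)^r\le q^r\le(4m/r)^r\le4^r\Delta.
\]
In particular $|Y|\le|X|$. Let $H$ consist of $\lfloor N/(2q^m)\rfloor$ copies of this graph, distinguished by $\lceil\log N\rceil$ further coordinates. This uses at most $4m^2/r+\lceil\log N\rceil\le d_0$ coordinates. Add isolated vertices to bring the total to $N$. Property (i) follows.

It suffices to prove (ii) within one copy. Fix $\alpha''\in(\alpha,\alpha')$. Let $A\subseteq X$ and $A'\subseteq Y$ be nonempty, with $|A|\le N^\alpha\le q^{\alpha''m}$. Define costs with respect to $A$, with cap $\log q$. Call an edge $xy$ \emph{cheap} if the wildcard positions $U$ of $y$ satisfy
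\[
\sum_{i\in U}c_i(x)\le b:=r\log(\alpha'q/8).
\]
By Lemma~\ref{lem:kraft}, each $y$ lies in at most $2^{b+r}=(\alpha'q/4)^r\le(\alpha')^r\Delta$ cheap edges.

Now fix $x\in A$ and put $u_i=c_i(x)/\log q\in[0,1]$. By Lemma~\ref{lem:kraft}, the $u_i$ have average at most $\alpha''$. An edge at $x$ that is not cheap has $\sum_{i\in U}(1-u_i)<r\kappa$, where $\kappa=\log(8/\alpha')/\log q=o(1)$. Let $\xi=(\alpha'-\alpha'')/2$. Convexity gives $\xi^{1-u}\le u+\xi$ for $u\in[0,1]$. By the inequalities of Markov and Maclaurin, the fraction of $r$-sets $U$ that give such an edge is at most
\[
\xi^{-r\kappa}\,\E_U\prod_{i\in U}\xi^{1-u_i}
\ \le\ \xi^{-r\kappa}\Big(\frac1m\sum_i\xi^{1-u_i}\Big)^r
\ \le\ \big(\xi^{-\kappa}(\alpha''+\xi)\big)^r\ \le\ (\alpha')^r.
\]
Charge the cheap edges to $A'$ and the others to $A$. The total is at most $(\alpha')^r\Delta(|A|+|A'|)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

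We may assume $\eta<\lambda-1$. Let $\mu=\lfloor n^\beta\rfloor$ and $N=\lfloor n/\mu\rfloor$. Apply Lemma~\ref{lem:graph} with $\alpha'=1/(\lambda-\eta)$ and any $\alpha\in(1/\lambda,\alpha')$. Give each vector of $V$ to $\mu$ records, and give one further vector of $\{0,1\}^{d_0}$ to the fewer than $\mu$ records left over. Pad all vectors with zeros to length $d$. Since $B(d_0,r)\le(ed_0/r)^r=n^{o(1)}$, we have $\OUT\le n\mu B(d_0,r)=n^{1+\beta+o(1)}$. For $\beta=0$ the vectors are distinct.

Let $\mathcal F$ consist of the pairs of records whose vectors are adjacent in $H$, so that $|\mathcal F|\ge\mu^2N\Delta/4$. Suppose the overhead is $t$. We may assume $t\le\lambda^r=n^{o(1)}$. The quantity $\ell$ of Lemma~\ref{lem:cover} then satisfies $\ell/\mu=N^{1/\lambda+o(1)}$.

Consider a set of at most $\ell$ records, of which $a_v\le\mu$ have vector $v$. It spans $\sum_{uv\in H}a_ua_v$ pairs of $\mathcal F$. This sum is linear in the variables on each side of $H$. Optimizing one side at a time, we may bound it by the case where $a_v=\mu$ on at most $\lceil\ell/\mu\rceil$ vertices of each side and $a_v=0$ elsewhere. As $2\lceil\ell/\mu\rceil\le N^\alpha$, property (ii) bounds the sum by
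\[
\mu^2(\alpha')^r\Delta\cdot2\lceil\ell/\mu\rceil\le4\mu\ell(\alpha')^r\Delta.
\]
Lemma~\ref{lem:cover} now gives $4p\mu\ell(\alpha')^r\Delta\ge\delta\mu^2N\Delta/8$. Since $\mu N\ge n/2$, we conclude that $t=\Omega((\alpha')^{-r})=\Omega((\lambda-\eta)^r)$. \qed

\subsection{Proof of the Lower Bounds in Theorem~\ref{thm:one}}

Fix a one-round protocol with overhead $F$ on inputs with distinct vectors. Let $t=8F$ and $N=n/p$. Both bounds follow from one tradeoff.

\begin{lemma}\label{lem:trade}
Let $1\le r'\le r$ and $k=\lceil3\log n/(r'\log d)\rceil$. Let $V\subseteq\{0,1\}^{\lfloor d/2\rfloor}$ have size $N$. Let $(u,v)$ be a random pair from $V$, distributed in the same way as $(v,u)$, with $\dist(u,v)\le r-r'$ always. Suppose that $\rho,s\ge1$ and $\theta\ge0$ satisfy
\begin{enumerate}[(i)]
\item $\Pr[u=a]\le\rho/N$ for all $a\in V$;
\item $\Pr[u\in A,\ v\in A']\le\theta(|A|+|A'|)/N$ whenever $|A|,|A'|<s$.
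\end{enumerate}
Then either $\theta t\ge\delta/8$, or $ps/N\le(16\rho t/\delta)^{2k+1}$.
\end{lemma}

Suppose first that $\gamma>1/2$. Take $r'=r$, any $V$, and $u=v$ uniform in $V$. The hypotheses hold with $\rho=s=1$ and $\theta=0$. Thus $(16t/\delta)^{2k+1}\ge p/N=n^{2\gamma-1-o(1)}$. Since $2k+1=(6+o(1))\log n/(r\log d)$, we obtain $F\ge d^{(2\gamma-1)r/7}$.

Suppose next that $\gamma<1/2$. Since $F\ge1$, we may assume $r\ge2$ and $\eta<\lambda_1-1$. We may also assume $F\le\lambda_1^r$. Let $r'=\lceil r/\sqrt{\log d}\rceil<r$. Apply Lemma~\ref{lem:graph} for distance $r-r'$, with $\alpha'=1/(\lambda_1-\eta/2)$ and $\alpha\in(1/\lambda_1,\alpha')$. Let $(u,v)$ be a uniformly random oriented edge of $H$. The hypotheses hold with
\[
\rho=2\cdot4^r,\qquad s=N^\alpha/2,\qquad\theta=4(\alpha')^{r-r'}.
\]
We have $rk\le3\log n/\sqrt{\log d}+r=o(\log n)$, so $(16\rho t/\delta)^{2k+1}=2^{O(rk)}=n^{o(1)}$. On the other hand, $ps/N=n^{\gamma-(1-\alpha)(1-\gamma)+o(1)}=n^{\Omega(1)}$, because $\alpha>1/\lambda_1$. Hence the first alternative holds, and
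\[
F=\Omega\big((\lambda_1-\eta/2)^{r-r'}\big)=\Omega\big((\lambda_1-\eta)^r\big).
\]
Only the lemma remains.

\begin{proof}[Proof of Lemma~\ref{lem:trade}]
Assume $\theta t<\delta/8$. Give processor $i$ a \emph{tag} $\tau_i\in\{0,1\}^{\lceil d/2\rceil}$ and the vectors $(a,\tau_i)$ for $a\in V$, with random labels. We will use three distributions on tags, each of which makes them distinct except with probability $1/n$. For any such distribution, Lemma~\ref{lem:know} gives
\begin{equation}\label{eq:max}
\E\max_j|\K_j|\le7FN+O(1)\le tN.
\end{equation}

Let $\omega$ denote the shared randomness. Given $\omega$ and a tag $\tau$, choose a uniformly random processor and give it the tag $\tau$ and random labels. Let $A_j(\omega,\tau)\subseteq V$ be the random set of its records that $j$ knows. By Lemma~\ref{lem:know}, this is defined without reference to the other processors' inputs.

\emph{Independent tags.} Choose all tags independently and uniformly. Then $\E|\K_j|=p\,\E|A_j(\omega,\tau)|$ for a uniform $\tau$, and \eqref{eq:max} gives
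\begin{equation}\label{eq:rep}
\E\sum_j|A_j(\omega,\tau)|\le tN.
\end{equation}
Call $(\omega,\tau)$ \emph{tame} if this expectation, conditioned on $\omega$ and $\tau$, is at most $16tN/\delta$. A random $(\omega,\tau)$ is tame with probability at least $1-\delta/16$. For tame $(\omega,\tau)$, define
\[
f(\omega,j,\tau,a)=\Pr[a\in A_j(\omega,\tau)],\qquad
g(\omega,j,\tau,a)=\Pr[a\in A_j(\omega,\tau)\text{ and }|A_j(\omega,\tau)|\ge s],
\]
and otherwise set both to zero. Use the inner product $\langle f,g\rangle=\E_{\omega,\tau,a}\sum_jfg$, with $\tau$ and $a$ uniform. Since $0\le g\le f\le1$, inequality \eqref{eq:rep} gives $\|g\|^2\le\|f\|^2\le t$. Let $W$ be the self-adjoint operator that averages over the tags at distance exactly $r'$.

\emph{A planted pair of tags.} Choose two processors independently. They differ with probability $1-o(1)$. Give them uniformly random tags $\tau,\tau'$ at distance $r'$, and give the others independent uniform tags. The records $(u,\tau)$ and $(v,\tau')$ are close, so with probability at least $\delta-o(1)$ some processor knows both. Write $A_j,A'_j$ for conditionally independent samples of $A_j(\omega,\tau)$ and $A_j(\omega,\tau')$. We obtain
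\[
\sum_j\Pr[(\omega,\tau)\text{ and }(\omega,\tau')\text{ are tame},\ u\in A_j,\ v\in A'_j]\ge3\delta/4.
\]
By (ii) and \eqref{eq:rep}, the outcomes with $|A_j|,|A'_j|<s$ contribute at most $2\theta t<\delta/4$. By symmetry, those with $|A_j|\ge s$ contribute at least $\delta/4$. Cauchy--Schwarz and (i) now give
\[
\delta/4\le\E\sum_j(Wg)(\omega,j,\tau',u)\,f(\omega,j,\tau',v)\le\rho\,\|Wg\|\,\|f\|\le\rho\sqrt t\,\|Wg\|.
\]
Jensen's inequality, applied to the spectral decomposition of $W^2$, yields
\begin{equation}\label{eq:walk}
\langle g,W^{2k}g\rangle\ge\frac{\|Wg\|^{2k}}{\|g\|^{2k-2}}\ge t\left(\frac\delta{4\rho t}\right)^{2k}.
\end{equation}

\emph{Clustered tags.} Choose a uniform tag $z$. Let each $\tau_i$ be the end of an independent walk from $z$ with $2k$ steps, where each step flips a random set of $r'$ coordinates.

We first check that these tags are distinct. Two of them coincide only if, among the $m=4kr'$ coordinates drawn by their walks, at least $m/2$ repeat an earlier draw. Drawing coordinates one at a time, each is a repeat with conditional probability at most $4m/d$. Also $16m\le\sqrt d$, since $m=o(\log n)$. So the two tags coincide with probability at most
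\[
2^m(4m/d)^{m/2}=(16m/d)^{m/2}\le d^{-kr'}\le n^{-3},
\]
and \eqref{eq:max} applies.

Let $h(\omega,j,\tau)=\Pr[|A_j(\omega,\tau)|\ge s]$. Given $\omega$ and $z$, the expectation of $|\K_j|$ is at least $ps\,(W^{2k}h)(\omega,j,z)$. Hence \eqref{eq:max} gives
\[
\E_{\omega,z}\max_j\,(W^{2k}h)(\omega,j,z)\le\frac{tN}{ps}.
\]
We have $g\le h$ pointwise. By the definition of tame, $\E_a\sum_jg(\omega,j,z,a)\le16t/\delta$ for every $\omega$ and $z$. Therefore
\[
\langle g,W^{2k}g\rangle\le\frac{16t}\delta\cdot\frac{tN}{ps}.
\]
Comparing this with \eqref{eq:walk} gives $ps/N\le(16t/\delta)(4\rho t/\delta)^{2k}$, as required.
\end{proof}

\section{Discussion and Future Work}

For $r=o(\log n)$ and outputs that do not dominate the load, the optimal overhead is governed by the relative sizes of $\log n$, $\log p$ and $\log\OUT$. The dimension matters when a protocol must route vectors while knowing too little about the data. This is the situation of local protocols, and of all one-round protocols with well over $\sqrt n$ processors.

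\paragraph{Open Questions.}
\begin{enumerate}
\item Proposition~\ref{prop:ub} applies to every $r$, but we match it only for $r=o(\log n)$. What is the optimal load for $r=c\log n$?
\item Reporting every pair with high probability costs our protocols a factor $O(\log n)$. Can a deterministic protocol achieve the optimal base without this factor?
\item What is the one-round overhead at $\gamma=1/2$, and what is its exact exponent for $\gamma>1/2$?
\item For edit distance, the optimal base lies between $\lambda$ and $3\lambda^2$. What is it?
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{fuzzy} F.~Afrati, A.~Das Sarma, D.~Menestrina, A.~Parameswaran, J.~Ullman. Fuzzy joins using MapReduce. ICDE 2012.
\bibitem{ASSU} F.~Afrati, A.~Das Sarma, S.~Salihoglu, J.~Ullman. Upper and lower bounds on the cost of a Map-Reduce computation. PVLDB, 2013.
\bibitem{AR} A.~Andoni, I.~Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. STOC 2015.
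\bibitem{AGK} A.~Arasu, V.~Ganti, R.~Kaushik. Efficient exact set-similarity joins. VLDB 2006.
\bibitem{BKS} P.~Beame, P.~Koutris, D.~Suciu. Communication steps for parallel query processing. J.~ACM, 2017.
\bibitem{BR} P.~Beame, C.~Rashtchian. Massively-parallel similarity join, edge-isoperimetry, and distance correlations on the hypercube. SODA 2017.
\bibitem{BBM} J.~Bibbens, L.~Borevitz, S.~McCauley. Space-efficient text indexing with mismatches using function inversion. arXiv:2604.01307.
\bibitem{BlR} G.~Blakley, P.~Roy. A H\"older type inequality for symmetric matrices with nonnegative entries. Proc.\ AMS, 1965.
\bibitem{CGK} D.~Chakraborty, E.~Goldenberg, M.~Kouck\'y. Streaming algorithms for embedding and computing edit distance in the low distance regime. STOC 2016.
\bibitem{CGFS} F.~Chung, R.~Graham, P.~Frankl, J.~Shearer. Some intersection theorems for ordered sets and graphs. J.~Combin.\ Theory A, 1986.
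\bibitem{CFS} V.~Cohen-Addad, L.~Feuilloley, T.~Starikovskaya. Lower bounds for text indexing with mismatches and differences. SODA 2019.
\bibitem{CGL} R.~Cole, L.-A.~Gottlieb, M.~Lewenstein. Dictionary matching and indexing with errors and don't cares. STOC 2004.
\bibitem{Goodrich} M.~Goodrich. Communication-efficient parallel sorting. SIAM J.~Comput., 1999.
\bibitem{HTY} X.~Hu, Y.~Tao, K.~Yi. Output-optimal parallel algorithms for similarity joins. PODS 2017. Journal version in ACM TODS, 2019.
\bibitem{IM} P.~Indyk, R.~Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. STOC 1998.
\bibitem{KR} T.~Kociumaka, J.~Radoszewski. Space-efficient $k$-mismatch text indexes. arXiv:2510.26264.
\bibitem{McC} S.~McCauley. Approximate similarity search under edit distance using locality-sensitive hashing. arXiv:1907.01600.
\bibitem{MMP} S.~McCauley, J.~Mikkelsen, R.~Pagh. Set similarity search for skewed data. PODS 2018.
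\bibitem{MS} S.~McCauley, F.~Silvestri. Adaptive MapReduce similarity joins. arXiv:1804.05615.
\bibitem{OWZ} R.~O'Donnell, Y.~Wu, Y.~Zhou. Optimal lower bounds for locality-sensitive hashing (except when $q$ is tiny). ACM TOCT, 2014.
\bibitem{PRS} G.~Pandurangan, P.~Robinson, M.~Scquizzato. On the distributed complexity of large-scale graph computations. SPAA 2018.
\bibitem{RR} C.~Rashtchian, W.~Raynaud. Edge isoperimetric inequalities for powers of the hypercube. Electron.\ J.~Combin., 2022.
\bibitem{RSW} C.~Rashtchian, A.~Sharma, D.~Woodruff. LSF-Join: locality sensitive filtering for distributed all-pairs set similarity under skew. arXiv:2003.02972.
\end{thebibliography}

\appendix
\section{Other Metrics}\label{app}

We prove Corollary~\ref{cor:metrics}. Lemmas~\ref{lem:know} and~\ref{lem:cover} do not depend on the metric, so the lower bound in part (c) needs no change.

\paragraph{The $\ell_1$ Distance.} Writing each coordinate in unary embeds $\{0,\ldots,\sigma-1\}^d$ isometrically in a Hamming cube of dimension $O(d)$. This gives the upper bounds. The space contains $\{0,1\}^d$, which gives the lower bound.

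\paragraph{Edit Distance: Upper Bounds.} Following~\cite{CGK,McC}, choose an independent fair bit for each pair of a time step and an alphabet symbol. Build a padded string $\phi(x)$ one step at a time. If $x$ is exhausted, write a new symbol $\bot$. Otherwise, consult the bit for the current time and the first unread symbol of $x$. If it is $1$, write that symbol and advance. If it is $0$, write $\bot$ and stall. Deleting every $\bot$ recovers $x$, so $\phi(x)$ and $\phi(y)$ form an alignment of $x$ and $y$. Hence $\dist(\phi(x),\phi(y))\ge\ed(x,y)$ always.

Equality holds with probability at least $3^{-\ed(x,y)}$. To see this, follow the edit distance between the unread suffixes. If they begin with the same symbol, the two strings move together, no mismatch is written, and the distance is unchanged. If they begin with different symbols, then apart from a joint stall there are three equally likely moves. Each writes one mismatch, and by the usual recurrence at least one lowers the distance by one. If only one suffix is empty, every advance writes one mismatch and lowers the distance by one.

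Stop after $64d$ steps, and omit any record whose string is not yet exhausted. By a Chernoff bound, a given record is omitted with probability at most $e^{-4d}$. Encode the $\sigma+1$ symbols by unit vectors, which doubles Hamming distances. We obtain a Hamming join in dimension $O(d)$ with threshold $2r$. Its close pairs are all close in edit distance, so $\OUT$ does not grow. Each pair that is close in edit distance survives with probability at least $3^{-r}-2e^{-4d}\ge3^{-r}/2$.

The proof of Proposition~\ref{prop:ub} is unaffected by having fewer than $n$ records. Running $O(3^r)$ independent instances in parallel gives overhead $O((3(\lambda+\eta)^2)^r)$ in part (a), and we rename $\eta$. The load in part (c) changes only by a factor $2^{O(r)}$.

\paragraph{Edit Distance: Lower Bound.} Map $x\in\{0,1\}^{d_0}$ to the string $x_1\#^rx_2\#^r\cdots x_{d_0}\#^r$, whose length is at most $\log^2n$. Substitutions show that the edit distance between two images is at most $\dist(x,y)$. Conversely, an alignment of cost at most $r$ matches only positions that are at most $r$ apart. It can therefore match the symbol $x_i$ only to $y_i$, and it pays for every $i$ with $x_i\ne y_i$. So the map preserves the set of close pairs, and Theorem~\ref{thm:main}(b) carries over. \qed

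\end{document}
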